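# From nominal sets to ordinary sets: deciding isomorphism, and counting the ways to forget equivariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A structure built in nominal sets comes with atoms and an action of their permutations. Drop the action and an ordinary structure remains, of the kind that higher-order logic (HOL) talks about. Different nominal structures may then become isomorphic, by bijections that no nominal function describes.

How much of a nominal structure survives this passage, and can we compute it?

We answer this for orbit-finite structures. We prove that ordinary isomorphism is decidable, in nondeterministic exponential time; the problem was left open by Klin, Lasota, Ochremiak and Toruńczyk. Equivalence and definability in HOL are therefore decidable for these structures too. We also prove that an orbit-finite nominal set carries only finitely many equivariant structures up to interdefinability. The same argument settles the stable case of Thomas's conjecture: a stable structure homogeneous in a finite relational language has only finitely many reducts.

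Both results come from recovering, inside the ordinary structure, a system of atoms of its own, whose symmetry has a finite description.

## 1 Introduction

Dowek and Gabbay [DG12] compare two foundations for reasoning about names: permissive-nominal logic (PNL) with its models in nominal sets, and HOL with its models in ordinary sets. They translate names and binding from the first to the second. What their translation leaves behind is equivariance, the symmetry under permutations of atoms.

This paper measures that loss on the side of models. We take the most direct passage between the two foundations, which keeps the elements and relations of a nominal structure and forgets the permutation action. We then ask: *when do two nominal structures become the same ordinary structure, and how many essentially different ordinary structures can one nominal set give rise to?*

The natural setting for these questions is the *orbit-finite* structures. These are usually infinite, but they have finite descriptions, so an algorithm can take them as input. We prove two theorems.

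**Theorem A.** *It is decidable, in nondeterministic exponential time, whether two orbit-finite nominal structures are isomorphic as ordinary structures.*

**Theorem B.** *On an orbit-finite nominal set there are only finitely many families of equivariant relations, up to first-order interdefinability. No bound is assumed on the number of relations or on their arities.*

Isomorphism *inside* nominal sets is known to be decidable [KKLOT19], and so is the existence of an arbitrary homomorphism [KLOT16]. The problem in Theorem A was left open in [KLOT16].

Theorem B belongs to a question of Thomas [Tho91], who conjectured that every countable structure homogeneous in a finite relational language has finitely many reducts. We prove it in a form general enough to give this conjecture for all stable structures (Corollary 6.5).

### 1.1 Some background on orbit-finite structures

Write $\mathbb A$ for the set of atoms. Four examples show what we have to deal with.

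- There is no finitely supported bijection between any two of $\mathbb A$, $\mathbb A^2$, and the set of atoms-abstractions $[\mathbb A]\mathbb A$. As ordinary sets they are all isomorphic. So even the number of atoms in an element is lost.
- Give $\mathbb A^2$ the relation 'same first component', and give $\mathbb A^3$ the relation 'same first two components'. Both become an equivalence relation with infinitely many infinite classes. An element still has two degrees of freedom, its class and its place in that class, but these need not be atoms of the description.
- A graph made of infinitely many disjoint edges, and the same graph with an extra isolated vertex, embed in one another. They are not isomorphic. So deciding embeddability is not enough.
- Take the elements $(\{a,b\},i)$ with $a\ne b$ and $i\in\{0,1\}$. Relate three of them when their pairs form a triangle and their bits have even sum. Flipping the bit over every pair that contains a given atom is an automorphism. So new symmetries can appear which move no atom at all.

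We will see that, in a precise sense, nothing worse happens. The ordinary structure has *intrinsic atoms*, which may depend on one another as in the second example. Every element is determined by its intrinsic atoms up to finitely many choices, as in the fourth.

### 1.2 Map of the paper

- Section 2 defines nominal structures. It then orders the atoms, which lets us use Ramsey theory to describe embeddings by finite tables.
- Section 3 introduces *scaffolds*, which are proposed systems of intrinsic atoms. It proves a Cantor–Bernstein theorem: structures with *flexible* scaffolds are isomorphic as soon as each embeds locally in the other.
- Section 4 constructs a small flexible scaffold from the ordinary structure alone. Here we use a theorem of Cherlin, Harrington and Lachlan.
- Section 5 turns this into sound and complete certificates of isomorphism. It proves Theorem A and draws the consequences for HOL.
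- Section 6 proves Theorem B and the stable case of Thomas's conjecture.

The method of Subsection 2.3 is due to Bodirsky, Pinsker and Tsankov [BPT13]. Section 4 is a version, with bounds, of Lachlan's coordinatisation by indiscernible sets [Lac87]. The main new steps are the finite description of flexibility, the Cantor–Bernstein theorem, and the counting argument of Section 6. Subsection 7.1 discusses earlier work in more detail.

## 2 Nominal structures and their presentations

### 2.1 Nominal structures

All structures are countable and relational, with relations of positive arity. An **embedding** is an injective map that preserves each relation and its complement. Say $\mathcal A$ **embeds locally** in $\mathcal B$ when every finite substructure of $\mathcal A$ embeds in $\mathcal B$. Embeddings and isomorphisms are arbitrary functions, with no condition on support.

**Definition 2.1.** Fix a countably infinite set $\mathbb A$ of **atoms**. A **nominal set** is a set with an action of the permutations of $\mathbb A$ in which every element has a finite support [Pit13]. It is **orbit-finite** when it has finitely many orbits.

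A **nominal structure** is an orbit-finite nominal set with finitely many finitely supported relations.

As input to an algorithm, a nominal structure is given by a first-order interpretation in $(\mathbb A,=)$, as is standard [Boj19, KLOT16]. That is, the carrier is a finite disjoint union of quotients of sets of tuples of atoms. These sets, the equivalences on them, and the relations are given by formulas using equality and finitely many atoms as parameters.

**Example 2.2.** Products and atoms-abstractions of orbit-finite sets are orbit-finite. So consider a model of a finite PNL signature with one name sort, orbit-finite nominal sets as base sorts, and finitely supported predicates. It gives a nominal structure: take the disjoint union of the sorts mentioned in the signature, with the predicates and the graphs of the term-formers, projections and abstraction maps.

'Definable' will mean first-order definable without parameters. A **reduct** of a structure is a structure on the same set whose relations are definable in it. Two structures are **interdefinable** when each is a reduct of the other.

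**Fact 2.3** (Engeler, Ryll-Nardzewski, Svenonius; see [Hod93]). *Suppose $\mathrm{Aut}(\mathcal A)$ has finitely many orbits on $k$-tuples for every $k$. Then $\mathcal A$ is $\omega$-categorical: every countable structure with the same first-order theory is isomorphic to it. A relation is definable in $\mathcal A$ if and only if it is invariant under $\mathrm{Aut}(\mathcal A)$.*

A structure is **$\omega$-stable** when its theory has only countably many types over every countable set. The structure $(\mathbb A,=)$ is $\omega$-stable, and the property passes to interpreted structures and to reducts. So nominal structures are $\omega$-stable, as is an orbit-finite nominal set with any family of equivariant relations. We use this property only through Fact 4.3.

### 2.2 Ordering the atoms

**Notation 2.4.** Write $H$ for the group of order-automorphisms of $\mathbb Q$. For finite $S\subseteq\mathbb Q$ write $H_S$ for the subgroup fixing $S$ pointwise. Write $[\mathbb Q]^k$ for the set of $k$-element subsets of $\mathbb Q$.

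**Definition 2.5.** A **presented set** is a disjoint union
$$X=[\mathbb Q]^{k_1}\uplus\dots\uplus[\mathbb Q]^{k_n}$$
with its natural action of $H$. It has $n$ **summands** and **dimension** $\max_i k_i$. Write $\mathit{supp}(x)$ for the finite set of rationals underlying $x\in X$.

A **presented structure** is a presented set with countably many $H$-invariant relations.

A subgroup of $H$ that contains $H_S$ has the form $H_T$ with $T\subseteq S$; this is the existence of least supports for ordered atoms [BKL14]. So an $H$-set with finitely many orbits, in which each element is fixed by some $H_S$, is isomorphic to a presented set.

In particular *every nominal structure is a presented structure*. Choose a finite set of atoms supporting its relations, and identify the remaining atoms with $\mathbb Q$. The order is only a tool, and is not one of the relations.

**Lemma 2.6.** *Suppose $X$ is a presented set and $S\subseteq\mathbb Q$ is finite.*

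1. *$X^k$ has finitely many $H_S$-orbits. The orbit of $(x_1,\dots,x_k)$ is determined by the orbits of the pairs $(x_i,x_j)$.*
2. *An $H_S$-invariant subset of $X$ is finite if and only if all its elements have support inside $S$.*

*Proof.* The orbit of a tuple is determined by the summands of its entries and by the order relations among their rationals and those of $S$. This gives part 1. For part 2, only finitely many elements have support inside $S$, whereas a rational outside $S$ has an infinite $H_S$-orbit. ∎

So Fact 2.3 applies to presented structures.

The reason for ordering the atoms is the following form of Ramsey's theorem.

**Fact 2.7** (Pestov [Pes98]). *Give $H_S$ the topology of pointwise convergence on the discrete set $\mathbb Q$. Every continuous action of $H_S$ on a nonempty compact Hausdorff space has a fixed point.*

Pestov proves this for $H$. The group $H_S$ is a finite power of $H$, and we can take fixed points one factor at a time. Our spaces will be closed subsets of products of finite sets, where the group permutes the coordinates and each coordinate has finite support. Such actions are continuous.

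### 2.3 Behaviours

For this subsection fix presented sets $X$ and $Y$, a finite $S\subseteq\mathbb Q$, and an $H_S$-invariant $X'\subseteq X$. 'Orbit' means $H_S$-orbit.

**Definition 2.8.** Suppose $\beta$ maps orbits of $X'\times X'$ to orbits of $Y\times Y$. A map $f$ from a finite subset of $X'$ to $Y$ **follows** $\beta$ when
$$(f(x),f(x'))\in\beta(\text{the orbit of }(x,x'))$$
for all $x,x'$ in its domain.

Call $\beta$ a **behaviour over $S$** when every subset of $X'$ with at most three elements is the domain of a map following $\beta$.

There are only finitely many behaviours over $S$ from $X'$ to $Y$. If $f$ follows $\beta$ then so does $h'fh$, for all $h,h'\in H_S$.

**Lemma 2.9.** *If $\beta$ is a behaviour then every finite $U\subseteq X'$ is the domain of a map following $\beta$. This map is unique up to composition with an element of $H_S$ on the left.*

*Proof.* For $x\in U$, the value of $\beta$ at the orbit of $(x,x)$ determines the summand in which $f(x)$ must lie. Introduce a symbol for each rational in $f(x)$, in increasing order, and one for each element of $S$.

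For any two symbols, $\beta$ prescribes which of $<$, $=$, $>$ holds. Any three symbols involve at most three elements of $U$, and these are the domain of a map following $\beta$. So the prescriptions are unambiguous and form a total preorder extending the order on $S$. Since $\mathbb Q$ is dense and has no endpoints, we can realise this preorder in $\mathbb Q$ over $S$.

Uniqueness is part 1 of Lemma 2.6. ∎

**Lemma 2.10.** *Suppose $\mathcal F$ is a set of maps from finite subsets of $X'$ to $Y$ such that:*

- *every finite subset of $X'$ is the domain of a map in $\mathcal F$; and*
- *$\mathcal F$ is closed under restriction, and under $f\mapsto h'fh$ for $h,h'\in H_S$.*

*Then there is a behaviour such that every map following it is in $\mathcal F$.*

*Proof.* A map $f$ colours each pair $(x,x')$ from its domain with the orbit of $(f(x),f(x'))$. Consider the colourings of $X'\times X'$ which, on each finite subset of $X'$, come from a map in $\mathcal F$. They form a closed $H_S$-invariant set, which is nonempty by compactness. By Fact 2.7 one of them is constant on orbits, and so is a behaviour. By the uniqueness in Lemma 2.9, every map following it is in $\mathcal F$. ∎

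**Definition 2.11.** Suppose $X$ and $Y$ carry presented structures of the same signature. Call a behaviour **faithful** when every map following it is an embedding.

For a relation of arity $k$ this can be checked on one tuple from each orbit of $(X')^k$, and injectivity can be checked on pairs.

**Corollary 2.12.** *A presented structure $\mathcal A$ embeds locally in a presented structure $\mathcal B$ if and only if there is a faithful behaviour over $\varnothing$ from $\mathcal A$ to $\mathcal B$.*

*Proof.* Use Lemma 2.9 in one direction. In the other, apply Lemma 2.10 to the set of embeddings with finite domain. ∎

## 3 Scaffolds, and a Cantor–Bernstein theorem

### 3.1 Scaffolds and flexibility

A scaffold says which elements are to play the part of atoms, and which of these occur in each element. We call them *points*, to keep them apart from the rationals of the presentation.

**Definition 3.1.** A **scaffold of depth $d$** on a presented set $Z$ consists of the following $H$-invariant data:

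- a set $P\subseteq Z$ of **points**;
- for each $z\in Z$, a set $\sigma(z)\subseteq P$ with at most $d$ elements;
- a function $\mathit{fam}:P\to Z$, whose nonempty fibres we call **families**.

These must satisfy:

- **(S1)** $p\in\sigma(p)$ for every point $p$, and $\sigma(q)\subseteq\sigma(z)$ whenever $q\in\sigma(z)$.
- **(S2)** $\sigma(\mathit{fam}(p))=\sigma(p)\setminus\{p\}$.
- **(S3)** For finite $C\subseteq P$, only finitely many $z$ have $\sigma(z)\subseteq C$.
- **(S4)** Every family is infinite.

A **scaffolded structure** is a presented structure with a scaffold, whose relations include $P$, the relation $p\in\sigma(z)$, the graph of $\mathit{fam}$, and the sets $\{z\mid|\sigma(z)|=j\}$ for $0\le j\le d$.

Call $|\sigma(p)|$ the **height** of the point $p$. By (S1) and (S2):
$$\text{if } q\in\sigma(p)\text{ and }q\neq p,\text{ then }q\text{ has smaller height than }p. \tag{1}$$
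Points in one family have the same height, so neither of two such points lies in the $\sigma$ of the other.

**Definition 3.2.** Call a scaffolded structure **flexible** when the following holds. Suppose $p\ne p'$ are in the same family, and $U\ni p$ is a finite set with $p'\notin\sigma(z)$ for all $z\in U$. Then there is an embedding $f$ of $U$ into the structure such that
$$f(p)=p'\qquad\text{and}\qquad f(z)=z\ \text{ for all }z\in U\text{ with }p\notin\sigma(z).$$

In nominal terms: a point can be renamed to a fresh point of its family, without disturbing anything for which both are fresh.

**Example 3.3.** For the equivalence relation on $\mathbb A^2$ from Subsection 1.1, take $Z=\{*\}\uplus\mathbb A\uplus\mathbb A^2$ and $P=Z\setminus\{*\}$. Put
$$\sigma(*)=\varnothing,\quad\sigma(a)=\{a\},\quad\sigma((a,b))=\{a,(a,b)\},\quad \mathit{fam}(a)=*,\quad\mathit{fam}((a,b))=a.$$
The classes form one family, and the members of each class form a further family. This structure is flexible.

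### 3.2 A finite description of flexibility

Definition 3.2 quantifies over finite sets of every size. Behaviours reduce it to a finite amount of data.

**Definition 3.4.** Suppose $p\ne p'$ are in the same family. Put
$$S=\mathit{supp}(p)\cup\mathit{supp}(p'),\qquad Z'=\{z\mid p'\notin\sigma(z)\},\qquad Z''=\{z\in Z'\mid p\notin\sigma(z)\}.$$
A **move** for $(p,p')$ is a behaviour over $S$ from $Z'$ to $Z$ which sends the orbit $\{(p,p)\}$ to $\{(p',p')\}$, and sends each orbit of $Z''\times Z''$ to itself.

Choose one pair $(p,p')$ from each of the finitely many $H$-orbits of such pairs. A **system of moves** consists of a move for each chosen pair. It is **faithful** when all its moves are.

**Lemma 3.5.** *A scaffolded structure is flexible if and only if it has a faithful system of moves.*

*Proof.* Since $H$ acts by automorphisms, it suffices to consider one chosen pair $(p,p')$.

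Suppose $\beta$ is a faithful move and $U$ is as in Definition 3.2. By Lemma 2.9 some $f$ with domain $U$ follows $\beta$. It is an embedding, and $f(p)=p'$. On $U\cap Z''$ the identity also follows $\beta$, so there $f$ agrees with some $h\in H_S$. Since $h$ fixes $p'$, the map $h^{-1}f$ is as required.

Conversely, suppose the structure is flexible. Let $\mathcal F$ consist of the embeddings $f$ of finite sets $U\subseteq Z'$ which agree with an element of $H_S$ on $U\cap Z''$, and which satisfy $f(p)=p'$ if $p\in U$. Lemma 2.10 applies to $\mathcal F$, and the behaviour it gives is a faithful move. ∎

### 3.3 Numberings

**Definition 3.6.** A **numbering** of a scaffold is a function $c:P\to\mathbb Q$ whose restriction to each family is a bijection. For finite $I\subseteq\mathbb Q$ write
$$Z[I]=\{z\mid c(\sigma(z))\subseteq I\}.$$

Numberings exist by (S4). They are not required to respect the action of $H$. This is where bijections like $\mathbb A\cong\mathbb A^2$ enter the proof, and no algorithm will need to inspect one.

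**Lemma 3.7.** *$Z[I]$ is finite. It contains $\sigma(z)$ for each of its elements $z$, and $\mathit{fam}(p)$ for each of its points $p$.*

*Proof.* The closure properties follow from (S1) and (S2).

We show by induction on $j$ that $Z[I]$ has finitely many points of height $j$. If $p$ is such a point then $\sigma(\mathit{fam}(p))$ consists of points of $Z[I]$ of smaller height. By the inductive hypothesis and (S3) there are finitely many possibilities for $\mathit{fam}(p)$. Each family has at most $|I|$ points in $Z[I]$.

Heights are at most $d$, so $Z[I]$ has finitely many points. Now use (S3) again. ∎

**Lemma 3.8.** *Suppose $\mathcal A$ and $\mathcal B$ are scaffolded structures of the same signature, on $Z$ and $W$, with numberings $c$ and $c'$. Suppose $\mathcal B$ is flexible and $Z[I]$ embeds in $\mathcal B$.*

*Then there is an embedding $f:Z[I]\to W[I]$ with $c'(f(p))=c(p)$ for every point $p\in Z[I]$.*

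*Proof.* Any embedding $f$ of $Z[I]$ commutes with $\mathit{fam}$. It also satisfies $\sigma(f(z))=f(\sigma(z))$: the right-hand side is contained in the left, and the sizes agree. So $f$ preserves heights. Moreover, a point outside the image of $f$ is outside $\sigma(w)$ for every $w$ in the image.

Flexibility therefore lets us replace a point $q$ of the image by any point of its family outside the image, by composing $f$ with another embedding. By (1), this leaves fixed every other point of the image whose height is at most that of $q$.

List the points of $Z[I]$ as $p_1,\dots,p_m$ in order of nondecreasing height. Suppose $c'(f(p_j))=c(p_j)$ for all $j<i$. Let $q'$ be the point in the family of $f(p_i)$ with $c'(q')=c(p_i)$. There are three cases.

- *The case $q'=f(p_i)$.* There is nothing to do.
- *The case that $q'$ is outside the image.* Replace $f(p_i)$ by $q'$. This fixes $f(p_j)$ for $j<i$.
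- *The case $q'=f(p_l)$ with $l\ne i$.* Then $p_l$ and $p_i$ are in the same family, so $c(p_l)\ne c(p_i)=c'(f(p_l))$. Hence $l>i$. By (S4) we can replace $q'$ by a point outside the image, and this fixes $f(p_j)$ for $j\le i$. We are now in the previous case.

After treating $p_m$ we have an embedding that preserves numbers. Its image lies in $W[I]$ because it commutes with $\sigma$. ∎

**Theorem 3.9.** *Suppose $\mathcal A$ and $\mathcal B$ are flexible scaffolded structures of the same signature, and each embeds locally in the other. Then for all numberings $c$ of $\mathcal A$ and $c'$ of $\mathcal B$ there is an isomorphism $g:\mathcal A\to\mathcal B$ with $c'\circ g=c$ on points.*

*Proof.* For each finite $I$, Lemma 3.8 gives number-preserving embeddings in both directions between $Z[I]$ and $W[I]$. These sets are finite, so the embeddings are isomorphisms.

Thus the set of number-preserving isomorphisms $Z[I]\to W[I]$ is finite and nonempty. Each of them restricts to one for every $J\subseteq I$. Write $\mathbb Q$ as the union of an increasing chain of finite sets. König's lemma gives a compatible sequence of isomorphisms along the chain, and we take $g$ to be their union. ∎

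**Corollary 3.10.** *If $c$ and $c'$ are numberings of one flexible scaffolded structure, then it has an automorphism $g$ with $c'\circ g=c$.*

Nothing in this section assumes stability or a finite signature.

## 4 The intrinsic atoms of an ordinary structure

For this section fix an $\omega$-stable presented structure $\mathcal A$. Suppose its carrier $X$ has $n$ summands and dimension at most $d$. Write $G=\mathrm{Aut}(\mathcal A)$. The group $H$ acts through $G$, and so acts on every $G$-set.

### 4.1 Imaginaries and flats

**Definition 4.1.** A **sort** is a quotient of some $X^k$ by a $G$-invariant equivalence relation. An **imaginary** is an element of a sort.

For an imaginary $e$ write $G_e$ for its stabiliser, and $\mathit{acl}(e)$ for the set of imaginaries whose $G_e$-orbit is finite. A **flat** is a set of the form $\mathit{acl}(e)$. For a flat $C$ write $G_C$ for its pointwise stabiliser.

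Each sort is a presented set, so imaginaries have supports.

Suppose an element of some $G$-set is fixed by the stabiliser of a tuple from $X$. Then its orbit is a quotient of the orbit of that tuple, and we treat the element as an imaginary. This applies to finite tuples of imaginaries, for instance.

**Lemma 4.2.** *Suppose $C=\mathit{acl}(e)$ and $S=\mathit{supp}(e)$.*

1. *Every element of $C$ has support inside $S$. So $H_S$ fixes $C$ pointwise, $C$ is finite in each sort, and $S$ depends only on $C$. We write $S=\mathit{supp}(C)$.*
2. *$G_C$ has finitely many orbits on each sort. The $G_C$-orbit of an imaginary outside $C$ is infinite.*
3. *If $C_0\subsetneq\dots\subsetneq C_r=C$ are flats, then $r$ is at most the dimension of the sort of $e$.*

*Proof.*

1. $H_S$ fixes $e$, so the elements of $C$ have finite $H_S$-orbits. Use part 2 of Lemma 2.6.
2. The first claim holds already for $H_S$. For the second, $G_C$ is normal in $G_e$, so each $G_e$-orbit is a finite union of $G_C$-orbits of equal size.
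3. Suppose $|\mathit{supp}(C_i)|\ge i$, and write $C_{i+1}=\mathit{acl}(e')$. The $G_{C_i}$-orbit of $e'$ is infinite, so it contains some $ge'$ whose support is not inside $\mathit{supp}(C_i)$. Apply $g$ to $e$ and to the whole chain. This fixes $C_0,\dots,C_i$ and makes $|\mathit{supp}(C_{i+1})|\ge i+1$. After $r$ steps we have an element of the sort of $e$ with at least $r$ rationals in its support. ∎

By part 3, the intersection of two flats is generated by finitely many imaginaries, and so is a flat. The flats therefore form a lattice with a least element, in which every interval has finite length. Meet is intersection, and the join of $\mathit{acl}(e)$ and $\mathit{acl}(e')$ is $\mathit{acl}(e,e')$.

We need one substantial result from model theory.

**Fact 4.3** (Cherlin, Harrington and Lachlan [CHL85]; see [Pil96, Chapter 2]). *In an $\omega$-categorical $\omega$-stable structure:*

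1. *The lattice of flats is modular.*
2. *Suppose $C\subseteq D$ are flats, $e$ and $e'$ are in the same $G_C$-orbit, and $\mathit{acl}(e)\cap D=\mathit{acl}(e')\cap D=C$. Then $e$ and $e'$ are in the same $G_D$-orbit.*

**Remark 4.4.** The usual statement is that such structures are *one-based*: any two flats are independent over their intersection. Modularity is a standard consequence. In part 2, both $e$ and $e'$ are independent of $D$ over $C$. Types over $C$ are stationary, so $e$ and $e'$ have the same type over $D$. Types over $D$ are $G_D$-orbits, by Fact 2.3 and part 2 of Lemma 4.2.

### 4.2 Distributivity

**Proposition 4.5.** *The lattice of flats is distributive.*

*Proof.* Suppose not. Being modular, the lattice then contains a diamond [Grä98]: three distinct flats $E_1,E_2,E_3$ with a common pairwise meet $C$ and a common pairwise join.

We first shrink the diamond. Choose $D_1\subseteq E_1$ covering $C$, and put
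$$D_2=E_2\cap(D_1\vee E_3),\qquad D_3=E_3\cap(D_1\vee E_2).$$
By modularity $D_2$ and $D_3$ cover $C$, and
$$D_1\vee D_2=(D_1\vee E_2)\cap(D_1\vee E_3)=D_1\vee D_3.$$
This flat has length two over $C$, so it also equals $D_2\vee D_3$. Thus $D_1,D_2,D_3$ are distinct covers of $C$, each contained in the join of the other two.

Write $D_i=\mathit{acl}(e_i)$ and $S=\mathit{supp}(C)$. Let $m_i$ be the largest value of $|\mathit{supp}(e)\setminus S|$ for $e$ in the $G_C$-orbit of $e_i$. That orbit is infinite, so $m_i\ge1$. Renumber so that $m_3$ is least.

Choose $e_1'$ and $e_2'$ attaining $m_1$ and $m_2$. Using $H_S$, arrange that their supports are disjoint outside $S$. Then $\mathit{acl}(e'_1)$ and $\mathit{acl}(e'_2)$ are covers of $C$ with different supports, so they meet in $C$.

Some $g\in G_C$ sends $e_1$ to $e_1'$. By part 2 of Fact 4.3 with $D=\mathit{acl}(e'_1)$, we may adjust $g$ so that it also sends $e_2$ to $e_2'$. Put $e_3'=ge_3$.

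Now $e_1'\in\mathit{acl}(e_2',e_3')$ and $e_2'\in\mathit{acl}(e_1',e_3')$. By part 1 of Lemma 4.2, $\mathit{supp}(e_3')$ contains both $\mathit{supp}(e_1')\setminus S$ and $\mathit{supp}(e_2')\setminus S$. So $m_3\ge m_1+m_2>m_3$, which is a contradiction. ∎

### 4.3 The intrinsic scaffold

Call a flat $p$ **irreducible** when there is a greatest flat strictly contained in it, and write that flat $p^-$. We recall two properties of distributive lattices whose intervals have finite length [Grä98]:

- Each flat $C$ is the join of the irreducible flats inside it. Their number is the length of a maximal chain from the least flat to $C$.
- An irreducible flat contained in $C\vee D$ is contained in $C$ or in $D$.

A flat $C=\mathit{acl}(e)$ is fixed setwise by $G_e$, so we may treat $C$ itself as an imaginary. Since $C$ is finite in each sort, the $\mathit{acl}$ of this imaginary is again $C$.

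**Definition 4.6.** Define the **intrinsic scaffold** of $\mathcal A$ as follows.

- $P$ is the set of irreducible flats contained in $\mathit{acl}(x)$ for some $x\in X$.
- For $p\in P$, $\mathit{fam}(p)$ is the $G_{p^-}$-orbit of $p$. Write $F$ for the set of these orbits.
- $Z=X\uplus P\uplus F$. This is a $G$-set, and we treat its elements as imaginaries.
- $\sigma(z)$ is the set of irreducible flats contained in $\mathit{acl}(z)$.

Write $\mathcal A^+$ for $Z$ with the relations of $\mathcal A$, the predicate $X$, and the scaffold relations from Definition 3.1.

The construction uses only the action of $G$ on $X$. So an isomorphism $\mathcal A\cong\mathcal B$ extends to an isomorphism $\mathcal A^+\cong\mathcal B^+$, however different the two presentations may be.

**Theorem 4.7.** *The set $Z$ is a presented set with at most $(2d+1)n$ summands and dimension at most $d$, and Definition 4.6 gives a scaffold of depth $d$ on it. The structure $\mathcal A^+$ is flexible, and remains so if we add all $G$-invariant relations on $Z$.*

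*Proof.* *The scaffold axioms.* We first show that $\mathit{acl}(\mathit{fam}(p))=p^-$. Every $q$ in the orbit $\mathit{fam}(p)$ has $q^-=p^-$, so the stabiliser of $\mathit{fam}(p)$ fixes $p^-$ setwise. This gives $\supseteq$. If $p^-=\mathit{acl}(e)$, then $G_e$ permutes the finitely many $G_{p^-}$-orbits in the sort of $p$. This gives $\subseteq$.

It follows that $\sigma(z)\subseteq P$ for all $z\in Z$, and that (S2) holds. (S1) is immediate. By part 3 of Lemma 4.2, $|\sigma(z)|\le d$. (S4) is part 2 of that lemma.

If $\sigma(z)\subseteq C$ then $z$ belongs to the join of $C$, which is finite in each sort. So (S3) follows once we know that $Z$ has finitely many orbits.

*The size of $Z$.* Choose one $x$ from each summand of $X$. Every $H$-orbit of $P$ meets one of the $n$ sets $\sigma(x)$, so there are at most $dn$ such orbits. If $p\in\sigma(x)$ then $\mathit{supp}(p)\subseteq\mathit{supp}(x)$, so $P$ has dimension at most $d$. The same bounds hold for $F$, which is an equivariant image of $P$.

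*Flexibility.* Take $p$, $p'$ and $U$ as in Definition 3.2. Let $D$ be the join of $p^-$ and the flats $\mathit{acl}(z)$ for those $z\in U$ with $p\notin\sigma(z)$.

None of these flats contains $p$ or $p'$. By distributivity, neither does $D$. So $p\cap D=p'\cap D=p^-$. By part 2 of Fact 4.3 some $g\in G_D$ sends $p$ to $p'$. The restriction of $g$ to $U$ fixes the required elements and preserves every $G$-invariant relation. ∎

## 5 Deciding isomorphism

### 5.1 Certificates, and their soundness and completeness

We do not need to compute the intrinsic scaffold. It is enough to guess a scaffold and verify that it is flexible.

**Definition 5.1.** Suppose $\mathcal A$ and $\mathcal B$ are presented structures of the same finite signature, each with at most $n$ summands and dimension at most $d$. A **certificate** for them consists of:

1. For each of the two structures, an extension of its carrier to a presented set with at most $(2d+1)n$ summands and dimension at most $d$, and a scaffold of depth $d$ on this set. We regard each extension as a scaffolded structure, with the original relations and a predicate for the original carrier.
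2. A faithful system of moves for each extension.
3. A faithful behaviour over $\varnothing$ from each extension to the other.

**Theorem 5.2.** *If $\mathcal A$ and $\mathcal B$ have a certificate then they are isomorphic. If they are isomorphic and $\omega$-stable then they have a certificate.*

*Proof.* Given a certificate, the extensions are flexible by Lemma 3.5, and embed locally in one another by Corollary 2.12. By Theorem 3.9 they are isomorphic. The isomorphism preserves the predicate for the original carrier, so it restricts to $\mathcal A\cong\mathcal B$.

Conversely, take the extensions $\mathcal A^+$ and $\mathcal B^+$. Theorem 4.7 and Lemma 3.5 give the first two items. Since $\mathcal A^+\cong\mathcal B^+$, Corollary 2.12 gives the third. ∎

A presented structure of finite signature can be given by **tables**, which list its summands and the orbits that make up each relation.

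**Theorem 5.3** (Theorem A). *Isomorphism of nominal structures is decidable in nondeterministic exponential time.*

*For $\omega$-stable presented structures given by tables it is also decidable, and in nondeterministic polynomial time when the dimension and the arities are bounded.*

*Proof.* First suppose we have tables. Take $n,d\ge1$, and let $r\ge3$ bound the arities.

The behaviours in a certificate are over sets $S$ with at most $2d$ elements. The $r$-tuples of either extension fall into $(nrd)^{O(rd)}$ orbits under $H_S$, since an orbit is given by $r$ summands and an ordering, with ties, of at most $rd+2d$ rationals. So a certificate has size $(nrd)^{O(rd)}$, and we guess one.

The three finiteness conditions on a scaffold can be read from the tables. By part 2 of Lemma 2.6:

- $\sigma(z)$ is finite if and only if $\mathit{supp}(p)\subseteq\mathit{supp}(z)$ for all $p\in\sigma(z)$.
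- Given this, (S3) holds if and only if $\mathit{supp}(z)\subseteq\bigcup_{p\in\sigma(z)}\mathit{supp}(p)$ for all $z$.
- The fibre of $\mathit{fam}$ over $u$ is infinite if and only if it contains some $p$ with $\mathit{supp}(p)\not\subseteq\mathit{supp}(u)$.

We can then list $\sigma(z)$ for one $z$ from each summand, and check its size. The remaining conditions on scaffolds, behaviours, moves and faithfulness concern one tuple of length at most $r$ from each orbit. So verification takes time polynomial in the size of the input and in $(nrd)^{rd}$. The procedure is correct by Theorem 5.2.

Now suppose the structures are given by formulas of total length $N$. Then $d$ and $r$ are polynomial in $N$, and $n\le2^{N^{O(1)}}$. We obtain tables in exponential time by evaluating the formulas on one tuple of each order type. To find the support of an equivalence class, test which rationals of a representative cannot be displaced slightly without leaving the class. The total time is $2^{N^{O(1)}}$. ∎

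### 5.2 Consequences for higher-order logic

A structure determines a standard model of HOL. The base type denotes the carrier, function types denote all functions, and there is a constant for each relation. As in [DG12], the logical constants are falsity, implication and the universal quantifiers.

**Corollary 5.4.**

1. *It is decidable whether two nominal structures satisfy the same sentences of HOL.*
2. *It is decidable whether a given finitely supported relation $R$ on a nominal structure $\mathcal A$ is the denotation of a closed HOL term. This holds exactly when $R$ is first-order definable in $\mathcal A$.*

*Proof.* Denotations in standard models are invariant under isomorphism. Also, HOL includes first-order logic with equality, by Leibniz's definition of equality.

So by Fact 2.3, two nominal structures satisfy the same HOL sentences exactly when they are isomorphic. Part 1 follows from Theorem 5.3.

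Similarly, both kinds of definability in part 2 are equivalent to invariance of $R$ under $\mathrm{Aut}(\mathcal A)$. Invariance fails exactly when $(\mathcal A,\bar x)\cong(\mathcal A,\bar y)$ for some $\bar x\in R$ and $\bar y\notin R$. Here the entries of a tuple are named by singleton predicates, which are finitely supported. It suffices to try one $\bar x$ and one $\bar y$ from each of finitely many orbits, so Theorem 5.3 applies again. ∎

## 6 Finitely many ways to forget equivariance

There are finitely many scaffolds of a given size, and finitely many systems of moves on each. It remains to count the possible groups of symmetries like the bit flips of Subsection 1.1.

### 6.1 Invariant subgroups of a product of finite groups

**Proposition 6.1.** *Suppose $\Gamma_0,\dots,\Gamma_d$ are finite groups. Let $K$ be the compact group of all functions $k$ that assign to each $I\subseteq\mathbb Q$ with $|I|\le d$ an element $k(I)\in\Gamma_{|I|}$. Let $H$ act by $(h\cdot k)(I)=k(h^{-1}I)$.*

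*Then $K$ has only finitely many closed $H$-invariant subgroups.*

*Proof.* Let $N$ be such a subgroup. For finite $T\subseteq\mathbb Q$ write $K^T$ for the group of elements fixed by $H_T$, and put $N^T=N\cap K^T$. The group $K^T$ is finite by Lemma 2.6.

*Step 1: the union of the $N^T$ is dense in $N$.* Given $k\in N$ and $T$, consider the elements of $N$ that agree with $k$ at all $I\subseteq T$. They form a nonempty compact $H_T$-invariant set. By Fact 2.7 one of them lies in $N^T$.

*Step 2: removing one rational from $T$.* For $q\in T$ let $J_q$ be the interval $(t,q]$, where $t$ is the predecessor of $q$ in $T$, or $-\infty$ if there is none. These intervals are pairwise disjoint. For $k\in N^T$ define
$$(r_qk)(I)=k(hI),\qquad\text{where }h\in H_{T\setminus\{q\}}\text{ and }hI\cap J_q=\varnothing .$$

Such an $h$ exists: take the elements of $I$ that lie in the same gap of $T\setminus\{q\}$ as $q$, and push them above $q$. Any two resulting sets $hI$ are in the same $H_T$-orbit. So $r_qk$ is well-defined, and it is fixed by $H_{T\setminus\{q\}}$.

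One $h$ serves for any finite collection of sets $I$. So $r_qk$ is a limit of translates of $k$, and hence
$$r_qk\in N^{T\setminus\{q\}}.$$

Say that $k$ **vanishes off** an interval $J$ when $k(I)=1$ for every $I$ disjoint from $J$. We note two properties.

- $k\,(r_qk)^{-1}$ vanishes off $J_q$. This is because we may take $h$ to be the identity when $I$ misses $J_q$.
- If $q'\in T$ and $q'<q$ and $k$ vanishes off $J_{q'}$, then so does $r_qk$. This is because $q$ is not an endpoint of $J_{q'}$, so $h$ preserves $J_{q'}$.

*Step 3: $d$ rationals suffice.* Suppose $|T|>d$ and $k\in N^T$. Choose $q_0<\dots<q_d$ in $T$, and define elements of $N^T$ by
$$k_0=k,\qquad k_{i+1}=k_i\,(r_{q_i}k_i)^{-1}.$$
By the two properties, $k_{d+1}$ vanishes off each of $J_{q_0},\dots,J_{q_d}$. A set with at most $d$ elements misses one of these $d+1$ disjoint intervals. So $k_{d+1}=1$, and
$$k=(r_{q_d}k_d)\cdots(r_{q_0}k_0).$$
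Each factor lies in some $N^{T\setminus\{q_i\}}$. By induction on $|T|$, the group $N^T$ is generated by the groups $N^S$ with $S\subseteq T$ and $|S|\le d$.

Fix a set $S_0$ of size $d$. Each of these groups $N^S$ is contained in an $H$-translate of $N^{S_0}$. By Step 1, $N$ is the closure of the group generated by these translates. So $N$ is determined by $N^{S_0}$, which is a subgroup of the finite group $K^{S_0}$. ∎

### 6.2 Making the intrinsic atoms into atoms

Fix a flexible scaffolded structure $\mathcal C$ of depth $d$ on $Z$, and a numbering $c$. For $I\subseteq\mathbb Q$ with $|I|\le d$, put
$$Z_I=\{z\mid c(\sigma(z))=I\},\qquad\text{and let}\qquad K=\prod_I\mathrm{Sym}(Z_I).$$
The sets $Z_I$ partition $Z$, and they are finite by Lemma 3.7. So $K$ is a compact group of permutations of $Z$.

**Lemma 6.2.** *The size of $Z_I$ depends only on $|I|$. The sets $Z_I$ can be enumerated so that, for every $h\in H$, the following permutation $h^*$ is an automorphism of $\mathcal C$:*
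$$h^*(\text{the }j\text{th element of }Z_I)=\text{the }j\text{th element of }Z_{hI}.$$

*Proof.* For $h\in H$ the function $h^{-1}\circ c$ is a numbering. By Corollary 3.10 there is an automorphism $g_h$ with $c\circ g_h=h\circ c$. It maps $Z_I$ onto $Z_{hI}$, which proves the first claim.

Start with arbitrary enumerations. Then $h\mapsto h^*$ is an action of $H$ on $Z$, in general different from the original one. Each $h^*$ normalises $K$, and $h^*g_h^{-1}\in K$.

Permutations of $Z$ act on the space of all structures on $Z$ of the given signature, which has the product topology. The orbit $K\cdot\mathcal C$ is compact. It is invariant under every $h^*$, because
$$h^*k\cdot\mathcal C=(h^*k\,h^{*-1})(h^*g_h^{-1})\cdot\mathcal C .$$
By Fact 2.7 some $k\cdot\mathcal C$ is fixed by every $h^*$. So every $k^{-1}h^*k$ is an automorphism of $\mathcal C$. Transport the enumerations along $k^{-1}$. ∎

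These enumerations identify $K$ with a group of the form in Proposition 6.1. Conjugation by $h^*$ becomes the action of $h$ considered there.

### 6.3 The finiteness proof

**Theorem 6.3.** *On a given presented set $X$ there are only finitely many $\omega$-stable presented structures, up to interdefinability.*

*Proof.* By Fact 2.3 it suffices to show that these structures have finitely many automorphism groups $G$.

For each such $G$ take the intrinsic scaffold, and let $\mathcal C_G$ be its carrier $Z$ with all $G$-invariant relations. Put $G^+=\mathrm{Aut}(\mathcal C_G)$. Restricting $G^+$ to $X$ gives back $G$.

By Theorem 4.7 and Lemma 3.5, $\mathcal C_G$ has a faithful system of moves. The bounds in Theorem 4.7 depend only on $X$. So, up to an isomorphism of presented sets fixing $X$, there are finitely many possibilities for $Z$, its scaffold, and this system of moves.

It therefore suffices to consider a nonempty collection $\mathcal G$ of groups for which all these data are the same, and to prove that $\mathcal G$ is finite.

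Let $\mathcal C$ be $Z$ with all the relations of all the $\mathcal C_G$ for $G\in\mathcal G$. There are only countably many of these, since they are $H$-invariant. The common system of moves is faithful for each relation, so *$\mathcal C$ is flexible* by Lemma 3.5. Write $L=\mathrm{Aut}(\mathcal C)$. Then $L\subseteq G^+$ for every $G\in\mathcal G$.

Fix a numbering $c$, and take $K$ and the permutations $h^*\in L$ from Lemma 6.2 applied to $\mathcal C$. These do not depend on $G$. We claim that
$$G^+=(G^+\cap K)\,L. \tag{2}$$
Suppose $g\in G^+$. Then $c\circ g$ is a numbering, so by Corollary 3.10 there is $l\in L$ with $c\circ g\circ l=c$. The permutation $gl$ preserves both $c$ and $\sigma$, and so lies in $G^+\cap K$. This proves one inclusion, and the other is clear.

Finally, $G^+\cap K$ is a closed subgroup of $K$. It is normalised by every $h^*$, since $h^*\in G^+$. By Proposition 6.1 there are finitely many such subgroups. By (2), $\mathcal G$ is finite. ∎

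**Corollary 6.4** (Theorem B). *On an orbit-finite nominal set there are only finitely many families of equivariant relations, up to interdefinability.*

*Proof.* Identify $\mathbb A$ with $\mathbb Q$. Each family gives an $\omega$-stable presented structure on the same presented set. ∎

As in Corollary 5.4, it makes no difference here whether we read 'definable' in first-order logic or in HOL.

Recall that a structure is **homogeneous** when every isomorphism between finite substructures extends to an automorphism.

**Corollary 6.5** (Thomas's conjecture for stable structures). *A countable stable structure that is homogeneous in a finite relational language has only finitely many reducts, up to interdefinability. So does every $\omega$-stable structure interpretable in $(\mathbb Q,<)$.*

*Proof.* A structure interpretable in $(\mathbb Q,<)$ is isomorphic to a presented structure. Parameters cause no difficulty, since $(\mathbb Q,<)$ with $m$ named points can itself be presented on $m+1$ copies of $\mathbb Q$ and $m$ singletons. If the structure is $\omega$-stable then its reducts are $\omega$-stable presented structures on the same set. Theorem 6.3 gives the second claim.

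The first claim follows from Lachlan's theorem that a stable structure homogeneous in a finite relational language is $\omega$-stable and interpretable in $(\mathbb Q,<)$ [Lac87]. ∎

## 7 Conclusions

For orbit-finite models we can now say what becomes of equivariance in ordinary sets. The original atoms may be lost, but the structure retains intrinsic atoms, which can be renamed within their families. The symmetry of the structure is determined by these renamings and by one subgroup of a finite group. This is why isomorphism has finite certificates, and why there are only finitely many outcomes.

### 7.1 The results in perspective

**Algorithms on sets with atoms.** Keshvardoost, Klin, Lasota, Ochremiak and Toruńczyk decide whether there is a *definable* isomorphism, by eliminating its parameters [KKLOT19]. The isomorphisms of Theorem A need not be definable, even with parameters and an order.

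Bodirsky, Pinsker and Tsankov decide existential and primitive positive definability for a wider class of structures, and leave first-order definability open [BPT13]. Corollary 5.4 answers that question for nominal structures. Our behaviours describe their canonical functions, and the proof of Lemma 2.10 follows [BP21]. Pestov's theorem was applied to sets with atoms in [KKOT15].

**Stable structures.** The idea behind Section 4 is that of [CHL85, Lac87], and the finite sets $Z[I]$ are a form of Zilber's envelopes. Lemma 6.2 is a splitting of a finite cover over a dense order, a phenomenon familiar from [Lac87, EMI97].

The closest precursor of Theorem A is quasi-finite axiomatisability [AZ86, Hru89]. Cherlin and Hrushovski prove an effective form of it for a larger class of structures [CH03], and bare decidability can probably be extracted from their work. We do not know of a place where this has been done. Those arguments go through well-quasi-orders. Ours needs no axiomatisation, and this is what gives the explicit bound on certificates.

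**Thomas's conjecture.** Besides many individual structures, the conjecture was known for structures of small orbit growth [BB21], for monadically stable structures [Bod24], and for primitive NIP structures of rank one [Sim22]. These classes do not contain even $\mathbb A^2$ with its two projections. We know of no earlier proof for all stable structures.

Proposition 6.1 is a relative, for arbitrary finite groups, of the finite length theorem for orbit-finitely spanned vector spaces [BKM21]. Taking repeated differences along disjoint intervals resembles the use of 'cogs' in that paper.

### 7.2 Future work

We have not determined the exact complexity of isomorphism. In dimension zero it is finite graph isomorphism. We do not know whether, for bounded dimension and arity, it reduces to graph isomorphism.

Theorem 6.3 bounds the number of structures, but not the arities needed to define them. A computable bound on arities, together with Corollary 5.4, would let us list them all.

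Part 2 of Fact 4.3 fails for $(\mathbb Q,<)$ itself. So neither of our proofs covers unstable structures over ordered atoms, for which the families would have to carry orders of their own.

Finally, we have assumed finite supports throughout. The models of [DG12] allow infinite permission sets, and we do not know what their intrinsic atoms should be.
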